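\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{A plug-in principle for all high-frequency estimators\\ under parametric market microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When microstructure noise is a parametric function of the limit order book, it can be estimated and subtracted from the observed price. Clinet and Potiron showed that five estimators keep their central limit theorem when applied to the cleaned price. We show that every estimator does, once the estimated noise parameter is slightly randomized: the cleaned returns are then close in total variation to the efficient returns. The order flow is exogenous and weakly dependent. The price may have jumps of any activity, and its volatility may depend on the price path with any H\"older exponent above $1/2$. This threshold is sharp, and below it no cleaning procedure works for all estimators. Adding an arbitrarily small simulated Brownian motion removes the assumptions on the price and allows endogenous times. We also relax the accuracy required of the noise parameter from $O_\Pp(n^{-1})$ to the optimal $o_\Pp(n^{-3/4})$.
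\end{abstract}

\section{Introduction}

High-frequency data have given rise to a large toolbox for studying the efficient price of an asset. It includes estimators of volatility, covariance, leverage and jump activity, along with many tests. Most of these procedures are designed for a price observed without error. At the highest frequencies, however, market microstructure noise (MMN) dominates the returns, and a noise-robust version of each procedure has usually had to be built and analysed separately.

Another route is open when the limit order book is recorded. Li et al.\ (2016) and Chaker (2017) model the MMN as a known function of order book variables $Q_i$. Without residual noise, their model reads
\begin{equation}\label{model}
\underbrace{Z_i}_{\text{observed price}}=\underbrace{X_{t_i}}_{\text{efficient price}}+\underbrace{\phi(Q_i,\theta_0)}_{\text{MMN}}.
\end{equation}
In the model of Roll (1984), $\phi=I_i\theta_0$, where $I_i=\pm1$ is the trade direction. Multiplying by the quoted spread $S_i$ gives a specification that explains almost all of the noise variance in the data of Clinet and Potiron (2019). From $n$ observations one can construct $\widehat\theta$ with
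\begin{equation}\label{fast}
n(\widehat\theta-\theta_0)=O_\Pp(1),
\end{equation}
and then compute realized volatility from the cleaned prices $Z_i-\phi(Q_i,\widehat\theta)$.

Clinet and Potiron (2021) proposed to treat other estimators in the same way. Suppose that an estimator $\widetilde\Xi$ of an integrated parameter $\Xi=\int\xi_t\,dt$ satisfies, in the absence of noise, a stable central limit theorem
\begin{equation}\label{clt}
n^\kappa(\widetilde\Xi-\Xi)\to\mathcal{MN}(AB,AVAR).
\end{equation}
Under \eqref{fast}, they show that \eqref{clt} and its studentized form survive the plug-in for five estimators, with a separate proof for each. The approach is also used by Andersen et al.\ (2022). We know of no result that covers estimators in general. There are two obstacles. The cleaning error depends on the future of the price, and although it is only as large as a drift, it is large enough to be detected from the data.

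The main contribution of this paper is Theorem \ref{main}, which covers all estimators at once. We add to $\widehat\theta$ an independent perturbation of size $\rho_n$, for instance $\rho_n=n^{-1}\log n$. This is large enough to erase the dependence of the cleaning error on the price. It is also small enough for the error to be undetectable by anyone who sees only the cleaned prices. Every limit theorem and every test then carries over from the noise-free setting, and its proof never has to be reopened.

One would like such a principle for every It\^o semimartingale. Theorem \ref{neg} shows that this is impossible, whatever the cleaning procedure. The boundary is the H\"older exponent $1/2$ in the dependence of volatility on the price path. Corollary \ref{dither} recovers the principle for arbitrary prices, at the cost of an arbitrarily small increase in volatility. Finally, Theorem \ref{five} returns to the five examples of Clinet and Potiron (2021), without randomization, and replaces \eqref{fast} by the optimal condition $n^{3/4}(\widehat\theta-\theta_0)\to^\Pp0$.

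Several of our tools are borrowed. Randomizing $\widehat\theta$ is a relative of Le Cam's discretization of a preliminary estimator (Le Cam and Yang, 2000). Our coupling adapts the control-and-reimburse method of Kulik and Scheutzow (2020), where the exponent $1/2$ already appears in a uniqueness theorem. Removing a smoothing scale by scale is in the spirit of Fournier and Printems (2010) and Debussche and Romito (2014). The scale $n^{-3/4}$ is familiar from work on realized volatility under small noise, such as Da and Xiu (2021). Rei\ss{} (2011) uses total variation comparisons in the different setting of latent Gaussian noise.

Section 2 sets out the model. Section 3 contains the general principle and its limits. Applications are given in Section 4, and Section 5 concludes. All proofs are in Section 6.

\section{Model}

The horizon is $1$. We write $\|x\|_t=\sup_{s\le t}|x_s|$, $\|x\|=\|x\|_1$, and $|y|_1$ for the $\ell^1$ norm of a vector. The filtration $(\F_t)$ carries a Brownian motion $(B,W')$, where $B$ is $d$-dimensional, and a Poisson random measure $\mu$ with compensator $\nu=dt\otimes\lambda(dz)$. We fix a $\sigma$-field $\G\subset\F_0$, and let $\G_t$ be generated by $\G$ and by $W'$ and $\mu$ up to time $t$. The efficient price is any adapted c\`adl\`ag solution in $\R^d$ of $X=A+\I(X)$, where $A$ is a $\G$-measurable c\`adl\`ag process and
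\[
\I(x)_t=\int_0^tb_s(x)ds+\int_0^t\eta_s(x)dB_s+\int_0^t\sigma'_s(x)dW'_s+\int_0^t\!\!\int\delta_s(x,z)(\mu-\nu)(ds,dz).
\]
The coefficients are $(\G_t)$-predictable random functionals of the path $x$. They may thus depend on $\G$, $W'$ and $\mu$ in any way, but they depend on $B$ only through the price.

\medskip\noindent\textbf{(X)} There are $\alpha\in(1/2,1)$, $K>0$ and a bounded $\gamma\in L^2(\lambda)$ such that $b,\eta,\eta^{-1},\sigma'$ are bounded by $K$, $|\delta_t(x,z)|\le\gamma(z)$, and
\[
|(b,\eta,\sigma')_t(x)-(b,\eta,\sigma')_t(x')|\le K\|x-x'\|_{t-}^\alpha,\qquad
|\delta_t(x,z)-\delta_t(x',z)|\le\gamma(z)\|x-x'\|_{t-}.
\]

No regularity in time is required, and the jump activity is unrestricted. Elliptic local, local-stochastic and path-dependent volatility models fit this form. So does any stochastic volatility model, rough or not, in which the price has a Brownian component $\int\eta\,dB$ with $B$ independent of everything else: put the rest of the model in $\G$ and $A$. For limit statements, (X) can be localized. It suffices that $X$ coincide, outside an event of arbitrarily small probability, with a process satisfying it.

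The $k$-th component is observed according to \eqref{model} at times $0\le t_0^{(k)}<t_1^{(k)}<\dots\le1$, which may differ between components. We often omit the index $k$. The vector of all efficient returns $\Delta_iX=X_{t_i}-X_{t_{i-1}}$ is denoted by $Y$, and its dimension by $N$.

\medskip\noindent\textbf{(T)} The times are $\G$-measurable, and $t_i^{(k)}-t_{i-1}^{(k)}\ge1/n$.

\medskip
Let $\Q_t$ be generated by $\G$ and the $Q_i^{(k)}$ with $t_i^{(k)}\le t$, and set $a_i=\partial_\theta\phi(Q_i,\theta_0)\in\R^l$.

\medskip\noindent\textbf{(Q)} Given $\G$, the $Q_i$ are jointly independent of $\F_1$. The first two derivatives of $\phi(Q_i,\cdot)$ are bounded by $K$. For some $\G$-measurable $\bar a^{(k)}$ bounded by $K$ and some numbers $\beta(m)$,
\begin{equation}\label{mix}
\E\Big[\big|\E[a_i^{(k)}-\bar a^{(k)}\mid\Q_{t_i^{(k)}-m/n}]\big|^2\,\Big|\,\G\Big]^{1/2}\le\beta(m),\qquad m\ge1.
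\end{equation}
We measure the dependence in the order flow by
\[
H_n=1+\sum_{0\le j\le\log_2n}2^{j/2}\beta(2^j).
\]
If $\beta(m)\to0$, then $H_n=o(\sqrt n)$. If $\beta(m)=O(m^{-b})$ with $b>1/2$, then $H_n$ is bounded. In the spread model with bounded $\G$-measurable spreads and centered signs, \eqref{mix} measures how well a trade sign can be predicted from the distant past. Long memory is allowed.

\section{Estimation under parametric noise}
\subsection{Integrated parameter estimation}

Let $\widehat\theta$ be any estimator. Draw $U$ uniformly on $[-1,1]^l$, independently of everything else, and set
\[
\theta^*=\widehat\theta+\rho_nU,\qquad X_i^*=Z_i-\phi(Q_i,\theta^*),\qquad 1/n\le\rho_n\le1.
\]
Let $Y^*$ be the vector of returns of $X^*$. A \emph{statistic} is any measurable function of the times and the returns. We compare random elements by
\[
D(\xi,\xi')=\sup_F\big|\E F(\omega,\xi)-\E F(\omega,\xi')\big|,
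\]
where $F$ ranges over the $[0,1]$-valued functions that are measurable for $\G_1\otimes\text{Borel}$. This is the total variation distance between the laws taken jointly with $\G_1$.

A target $\Xi=\Xi(\omega,X)$ is \emph{admissible} if it is jointly measurable in the same sense and
\[
|\Xi(\omega,x)-\Xi(\omega,x')|\le K_\Xi(\omega)\|x-x'\|^\alpha
\]
for a finite $\G_1$-measurable $K_\Xi$. Every $\G_1$-measurable variable is admissible. So is $\int_0^1g(c_t)dt$, where $c=\eta\eta^T+\sigma'\sigma'^T$ is the spot volatility and $g$ is locally Lipschitz. Stable convergence refers to $\G_1\vee\sigma(X)$.

\begin{theorem}\label{main}
Assume \textnormal{(X)}, \textnormal{(T)} and \textnormal{(Q)}.

\textnormal{(a)} For $n\ge2$, with $C$ depending only on the constants in \textnormal{(X)} and the dimensions,
\[
D(Y^*,Y)\le\E\Big[1\wedge\frac{|\widehat\theta-\theta_0|_1}{\rho_n}\Big]+C\Big(n^{3/2}H_n\rho_n^2+\sqrt{n\log n}\,\rho_n^\alpha\Big).
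\]

\textnormal{(b)} Suppose that this bound tends to zero, that is,
\begin{equation}\label{rho}
\widehat\theta-\theta_0=o_\Pp(\rho_n),\qquad n^{3/2}H_n\rho_n^2\to0,\qquad n\rho_n^{2\alpha}\log n\to0.
\end{equation}
Let $\Xi$ be admissible, and let $\widetilde\Xi_n$ and $R_n$ be any statistics with $R_n(Y)=O_\Pp(\sqrt n)$. If $R_n(Y)(\widetilde\Xi_n(Y)-\Xi)$ converges stably in law, then $R_n(Y^*)(\widetilde\Xi_n(Y^*)-\Xi)$ converges stably to the same limit. When $\Xi$ is $\G_1$-measurable, no condition on $R_n$ is needed.
\end{theorem}

Taking $R_n=n^\kappa$ gives \eqref{clt}. The studentized version follows by including the bias correction in $\widetilde\Xi_n$ and the variance estimator in $R_n$. The statistics need not be continuous, and the limit need not be mixed normal.

If the price does not satisfy (X), the statistician can supply the Brownian component.

\begin{corollary}\label{dither}
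Let $X$ be any c\`adl\`ag process, observed at arbitrary, possibly endogenous, times with durations at least $1/n$. Let $\G$ contain $X$ and the times. Assume \eqref{mix}, the derivative bounds in \textnormal{(Q)}, and \eqref{rho} for some $\alpha\in(1/2,1)$. Simulate an independent Brownian motion $B$, with returns $\Delta B$ at the observation times, and fix $\eta>0$. Then
\[
D(Y^*+\eta\Delta B,\ Y+\eta\Delta B)\to0.
\]
Every stable limit theorem for a statistic of $Y+\eta\Delta B$ with a $\G$-measurable target also holds for the same statistic of $Y^*+\eta\Delta B$.
\end{corollary}

The volatility of $X+\eta B$ is $c_t+\eta^2\mathrm{Id}$. For realized volatility on a regular grid, for example, one subtracts $\eta^2$ from the estimate. The asymptotic variance becomes $2\int(c_t+\eta^2)^2dt$, which is arbitrarily close to the efficient one.

\subsection{Noise parameter estimation}

Only the rate of $\widehat\theta$ matters. Li et al.\ (2016) prove \eqref{fast} for least squares when the jumps are summable. For linear $\phi$ and one asset, the least squares error is $(\sum\Delta_ia\,\Delta_ia^T)^{-1}\sum\Delta_ia\,\Delta_iX$. The last sum is the integral of a bounded predictable process, provided that the times are stopping times and $X$ remains a semimartingale when $Q$ is revealed at time $0$. So \eqref{fast} holds for any jump activity, as soon as the smallest eigenvalue of the matrix is of order $n$.

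Condition \eqref{rho} can then be met as follows.
\begin{itemize}
\item If \eqref{fast} holds and $\beta(m)\to0$, let $n\rho_n\to\infty$ slowly enough.
\item If \eqref{fast} holds and $\beta(m)=O(m^{-b})$ for some $b>0$, take $\rho_n=n^{-1}\log n$. This choice involves no unknown quantity.
\item If $H_n$ is bounded and $\alpha>2/3$, a suitable $\rho_n$ exists whenever $\widehat\theta-\theta_0=o_\Pp(n^{-3/4})$.
\end{itemize}

\subsection{Limits of the method}

The next result shows that Theorem \ref{main} cannot be extended to all It\^o semimartingales. This remains so if one allows any cleaning procedure and considers only estimators that are valid in every model.

\begin{theorem}\label{neg}
Consider Roll's model with $t_i=i/n$, $n$ even, and i.i.d.\ symmetric signs independent of the price. For every $\alpha\in(0,1/2]$ there is a family $(X^a)_{a\in[0,1]}$ of continuous prices satisfying the bounds of \textnormal{(X)} with exponent $\alpha$, whose volatility is smooth in time and takes values in $[1,3]$, with the following properties. Let $\check Y$ be any, possibly randomized, function of the data.

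\textnormal{(a)} For some $a$ and $\theta_0$, the conclusion of Theorem \ref{main}\textnormal{(b)} fails for $\check Y$.

\textnormal{(b)} Suppose that $\alpha<1/2$ and that $\sum_{i\le n/2}\check Y_i\to^\Pp X_{1/2}-X_0$ for all $a$ and $\theta_0$. Then there is an estimator $\widetilde\Xi$ of the integrated volatility $\Xi$ over a fixed interval such that:
\begin{itemize}
\item for every continuous It\^o semimartingale with locally bounded coefficients, $\widetilde\Xi(Y)$ equals the realized volatility over that interval with probability tending to one;
\item for some $a$ and $\theta_0$, $\sqrt n(\widetilde\Xi(\check Y)-\Xi)$ is not bounded in probability.
\end{itemize}
\end{theorem}

\begin{remark}\label{needed}
The other ingredients are needed too. Take a Brownian price in Roll's model, with a regular grid and i.i.d.\ symmetric signs unless stated otherwise.

\emph{Rate.} The plug-in changes $\sqrt n$ times realized volatility by $(2+o_\Pp(1))n^{3/2}|h|^2+O_\Pp(\sqrt n|h|)$, where $h$ is the error in $\theta$. So $o_\Pp(n^{-3/4})$ cannot be relaxed to $O_\Pp(n^{-3/4})$, with or without randomization.

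\emph{Randomization.} Least squares residuals are orthogonal to $(\Delta_iI)$. With probability tending to one they lie in a fixed finite union of hyperplanes, which $Y$ almost surely avoids.

\emph{Weak dependence.} If $I_i=(-1)^i$, the standard normal statistic $\sum(-1)^iY_i$ is shifted by $-2n(\theta^*-\theta_0)$. This diverges when $n\rho_n\to\infty$.

\emph{Exogenous times in Theorem \ref{main}.} If the times are the hitting times of a lattice by $X$, then $Y$ is lattice-valued and $Y^*$ is not.
\end{remark}

\section{Applications of the method}
\subsection{Procedures covered by the general principle}

To apply Theorem \ref{main}, one checks the assumptions of Section 2 and quotes a noise-free result. For example, the efficient volatility estimator of Jacod and Todorov (2014) keeps its $\sqrt n$ central limit theorem under parametric noise and infinite variation jumps. Such jumps are excluded in Clinet and Potiron (2021). The same argument applies to the jump activity estimator of A\"it-Sahalia and Jacod (2009). By part (a), the jump test of Lee and Mykland (2008), like any other test, keeps its asymptotic size and power. In each case the price must satisfy both (X) and the hypotheses of the quoted result.

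\subsection{The five examples without randomization}

Here we drop (X), (T) and (Q) and return to the setting of Clinet and Potiron (2021). The price is $X=X^c+J$, where $X^c=X_0+\int b^c_sds+\int\sigma_sdW_s$ has locally bounded coefficients, $c=\sigma\sigma^T$, and $J_t=\sum_{s\le t}\Delta X_s$. For some $r\in[0,1)$ we have $\sum_s|\Delta X_s|^r<\infty$, where $r=0$ means finitely many jumps. The times are stopping times, and $W$ remains a Brownian motion when all the $Q_i$ are revealed at time $0$. The first two derivatives of $\phi(Q_i,\cdot)$ are $O_\Pp(1)$, uniformly in $i$ and near $\theta_0$.

Write $\bar Y_i=Y_i\mathbf 1_{\{|Y_i|\le w_i\}}$, where $w_i$ is a constant multiple of $(t_i-t_{i-1})^\varpi$, and $\widetilde c_i=\frac nk\sum_{j=1}^k\bar Y_{i+j}^2$. In (ii)--(iv), $t_i=i/n$ and $c$ is an It\^o semimartingale with locally bounded characteristics.
\begin{itemize}
\item[(i)] \emph{Threshold realized volatility} $\sum\bar Y_i^2$. Here $\frac1{2(2-r)}<\varpi<\frac12$, and the times may be endogenous, with $n(t_i-t_{i-1})$ locally bounded and locally bounded away from $0$.
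\item[(ii)] \emph{Threshold bipower variation} $\frac\pi2\sum|\bar Y_{i-1}||\bar Y_i|$, with the same $\varpi$. As in Vetter (2010), $\sigma$ is itself such a semimartingale.
\item[(iii)] \emph{Functionals of volatility} $\frac1n\sum g_k(\widetilde c_i)$, with $g_k(x)=g(x)-x^2g''(x)/k$, or the matrix version (Jacod and Rosenbaum, 2013). Here $g$ is $C^3$, $|g^{(j)}(x)|\le K(1+|x|^{p-j})$ for $j\le3\le p$, $\frac{2p-1}{2(2p-r)}\le\varpi<\frac12$, and $n^{1/3}\ll k\ll n^{1/2}$.
\item[(iv)] \emph{Volatility of volatility} $\sum\{\frac3{2k}(\widetilde c_{i+k}-\widetilde c_i)^2-\frac6{k^2}\widetilde q_i\}$, with $\widetilde q_i=\frac{n^2}{3k}\sum_{j=1}^kY_{i+j}^4$ (Vetter, 2015). There are no jumps and no truncation, and $k\asymp\sqrt n$.
\item[(v)] \emph{The estimator of Hayashi and Yoshida (2005)}, the sum of $\Delta_iX^{(1)}\Delta_jX^{(2)}$ over overlapping intervals. There are no jumps, and the times are arbitrary with $N=O_\Pp(n)$. In this example only, we also assume that each sequence $(a_i^{(k)})_i$ is independent of the price and the times, with constant mean and uniformly summable autocovariances.
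\end{itemize}

\begin{theorem}\label{five}
Let $\widetilde\Xi$ be one of these estimators, and let $\widehat\Xi$ be its version computed from $Z_i-\phi(Q_i,\widehat\theta)$. Let $\kappa=1/4$ in \textnormal{(iv)} and $\kappa=1/2$ otherwise. If $n^{3/4}(\widehat\theta-\theta_0)\to^\Pp0$, then
\[
n^\kappa(\widehat\Xi-\widetilde\Xi)\to^\Pp0 .
\]
In particular, $\widehat\Xi$ satisfies \eqref{clt} whenever $\widetilde\Xi$ does.
\end{theorem}

By Remark \ref{needed}, the condition on $\widehat\theta$ is optimal already for (i).

\section{Conclusion}

Under parametric noise, a randomized plug-in makes all noise-free procedures available at once. The H\"older exponent $1/2$ and the accuracy $n^{-3/4}$ are both sharp. Theorem \ref{main} requires a weakly dependent order flow, which Clinet and Potiron (2021) do not. Theorem \ref{five} dispenses with this in four of their five examples, but not in the Hayashi--Yoshida example. Residual noise is not treated here.

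\section{Proofs}
\subsection{Preliminaries}

Throughout, $C$ is a constant that may change between occurrences, and $\|\cdot\|_2$ is the $L^2$ norm. Until the proof of Theorem \ref{main} is complete we argue conditionally on $\G$, so that the times and $N\le dn$ are nonrandom. The bounds are uniform and can be integrated afterwards.

A \emph{perturbation of size} $\rho\le1$ is an array $\psi=(\psi_i^{(k)})$, bounded by $\rho$ and independent of $\F_1$ given $\G$. We write $\Delta\psi$ for its vector of increments. The processes $B$, $W'$ and $\mu$ remain Brownian and Poisson in the filtration $(\Hh_t)$ obtained by revealing $\psi$ at time $0$, together with $Q$ when $\psi$ is a function of $Q$. Define
\[
\Psi_t^{(k)}=\sum_i\psi_i^{(k)}\big\{(1-n|t-t_i^{(k)}|)_+-(1-nt_i^{(k)})_+\big\}.
\]
By (T), the returns of $\Psi$ are $\Delta\psi$. Moreover $\Psi_0=0$, $\|\Psi\|\le C\rho$ and $|\dot\Psi|\le Cn\rho$.

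Fix $0<\varepsilon\le\rho$. For a c\`adl\`ag path $x$, set $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|x_t-x_{\tau_j}|>\varepsilon\}$. Let $\pi x$ equal $x_{\tau_j}$ on $[\tau_j,\tau_{j+1})$, so that $\|\pi x-x\|\le\varepsilon$. This is the discretization of Karandikar (1995). The equation
\begin{equation}\label{euler}
\overline X^\Psi=A+\Psi+\I(\pi\overline X^\Psi)
\end{equation}
is solved by integrating from one $\tau_j$ to the next. These times cannot accumulate, since the coefficients are bounded and the solution would have a left limit at the accumulation point. Thus \eqref{euler} has a pathwise unique strong solution. Its law, jointly with $\G_1$, is therefore determined by the law of $\Hh_0$ and the driving noises.

We use the following consequence of Girsanov's theorem and Pinsker's inequality. If $v$ is predictable and $X'$ solves \eqref{euler} with $B-\int v\,ds$ in place of $B$, then
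\begin{equation}\label{pinsker}
D(X',\overline X^\Psi)\le\tfrac12\Big(\E\int_0^1|v_s|^2ds\Big)^{1/2}.
\end{equation}
Indeed, if $\int|v|^2$ is bounded, let $d\Pp'/d\Pp=\mathcal E(\int v\,dB)_1$. This change of measure preserves $\Hh_0$, $W'$ and $\mu$, and makes $B-\int v$ a Brownian motion. The relative entropy of $\Pp$ with respect to $\Pp'$ is $\frac12\E\int|v|^2$. The general case follows by stopping $v$ when $\int|v|^2$ reaches a level that is then sent to infinity.

\subsection{Proof of Theorem \ref{main}}

The first lemma turns the perturbation of the observations into a change of drift.

\begin{lemma}\label{couple}
For every perturbation of size $\rho$ there is a process $X'$ such that $\E\|X'-X\|^2\le C\rho^2$, $\E|X_t'-X_t-\Psi_t|^2\le C\varepsilon$ at every observation time $t$, and
\[
D(X',\overline X^\Psi)^2\le C(n\rho^{2\alpha}+\rho^{2\alpha-1})\log(1+\rho/\varepsilon).
\]
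\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of the observation times, the multiples of $\rho$ in $[0,1]$, and $1$. It has at most $C(n+1/\rho)$ points. Put $\tau(t)=\min\{s\in\mathcal S:s\ge t\}$ and $\Gamma_t=(\tau(t)-t+\varepsilon)^{-1}$, so that $\Gamma_t\ge1/(2\rho)$. Define $X'$ by
\[
X'=A+\Psi+\I(\pi X')-\int_0^\cdot\Gamma_sG_s\,ds,\qquad G=X'-X-\Psi.
\]
This equation is linear between consecutive times $\tau_j$, and is solved like \eqref{euler}. With $R=\I(\pi X')-\I(X)$ we have
\[
G_t=\int_0^te^{-\int_s^t\Gamma}\,dR_s .
\]
The kernel increases in $s$, so integration by parts gives $\|G\|_t\le2\|R\|_t$. In particular $\|G\|$ has moments of all orders.

\emph{Uniform bound.} Let $p=2/(2\alpha-1)>2$ and $f(t)=\rho^p+\E\|X'-X\|_t^p$. Note that $\E\|\pi X'-X\|_t^p\le Cf(t)$. Split $R=R^c+R^d$, where $R^d$ is the jump integral, and split $G=G^c+G^d$ accordingly. Since $\gamma\in L^2\cap L^p$, Kunita's inequality (Jacod and Protter, 2012, Lemma 2.1.5) gives
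\[
\E\|G^d\|_t^p\le2^p\E\|R^d\|_t^p\le C\int_0^tf(s)ds.
\]
For $G^c$, cut time into blocks of length $\rho$. The kernel is at most $e^{-(t-s)/(2\rho)}$. Integrating by parts on each block and summing a geometric series, we find that $\|G^c\|$ is at most $C$ times the largest oscillation of $R^c$ over a block. By the Burkholder--Davis--Gundy inequality and (X), each oscillation has $p$-th moment at most $C\rho^{p/2}f(1)^\alpha$. There are at most $C/\rho$ blocks, and $p/2-1=p(1-\alpha)$. Hence
\[
f(t)\le C\rho^p+C\rho^{p(1-\alpha)}f(1)^\alpha+C\int_0^tf(s)ds.
\]
By Gronwall's lemma, $z=f(1)/\rho^p$ satisfies $z\le C+Cz^\alpha$. Thus $z\le C$, which proves the first claim.

\emph{Pointwise bound.} For $s\le u\le t$ we have $\Gamma_u\ge(\tau(t)-u+\varepsilon)^{-1}$. Therefore
\[
\int_0^te^{-2\int_s^t\Gamma}ds\le\int_0^t\Big(\frac{\tau(t)-t+\varepsilon}{\tau(t)-s+\varepsilon}\Big)^2ds\le\frac1{\Gamma_t}.
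\]
By the uniform bound, the integrands of $R$ have second moments at most $C\rho^{2\alpha}$, after integration against $\lambda$ for the jumps. It\^o's isometry, together with the Cauchy--Schwarz inequality for the drift, gives $\E|G_t|^2\le C\rho^{2\alpha}/\Gamma_t$. On $\mathcal S$ we have $\Gamma_t=1/\varepsilon$, which proves the second claim.

Finally, $X'$ solves \eqref{euler} with $B-\int v\,ds$ in place of $B$, where $v=\eta(\pi X')^{-1}\Gamma G$. Since
\[
\E\int_0^1|v_t|^2dt\le C\rho^{2\alpha}\int_0^1\Gamma_tdt\le C\rho^{2\alpha}(n+1/\rho)\log(1+\rho/\varepsilon),
\]
the last claim follows from \eqref{pinsker}.
\end{proof}

The second lemma shows that this drift cannot be detected without $Q$. Call a perturbation of size $\rho$ \emph{weakly dependent} if $1/n\le\rho\le n^{-1/2}$, each $\psi_i$ is $\Q_{t_i}$-measurable, and
\[
\big\|\E[\psi_i\mid\Q_{t_i-m/n}]\big\|_2\le\rho\beta(m)+\rho^2,\qquad m\ge1.
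\]

\begin{lemma}\label{filter}
Every perturbation of size $\rho$ satisfies $D(\overline X^\Psi,\overline X^0)\le Cn\rho$. If it is weakly dependent, then $D(\overline X^\Psi,\overline X^0)\le Cn^{3/2}H_n\rho^2$.
\end{lemma}

\begin{proof}
Let $\bar\eta=\eta(\pi\overline X^0)$, $L=\mathcal E(\int\bar\eta^{-1}\dot\Psi\cdot dB)$ and $\overline\Pp=L_1\Pp$. Under $\overline\Pp$, the process $\overline X^0$ has the law of $\overline X^\Psi$, jointly with $\G_1$. It therefore suffices to compare $\overline\Pp$ and $\Pp$ on $\F_1$.

The density $\overline L_t=\E[L_t\mid\F_t]$ is obtained by integrating $L_t$ over the conditional law of $\psi$ given $\G$. The stochastic Fubini theorem gives $d\overline L=\overline L\,\bar\eta^{-1}\widehat u\cdot dB$, where $\widehat u_t=\overline\E[\dot\Psi_t\mid\F_t]$. This is the usual innovation formula (Liptser and Shiryaev, 2001). The relative entropy on $\F_1$ is thus $\frac12\overline\E\int|\bar\eta^{-1}\widehat u|^2$, and Pinsker's inequality gives
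\begin{equation}\label{innov}
D(\overline X^\Psi,\overline X^0)^2\le C\int_0^1\overline\E|\widehat u_t|^2dt.
\end{equation}
The first claim follows from $|\dot\Psi|\le Cn\rho$.

For almost every $t$, each component of $\dot\Psi_t$ is a sum of at most two terms $\pm n\psi_i$ with $|t-t_i|<1/n$. Fix such a term and put $\xi_m=\E[\psi_i\mid\Q_{t_i-m/n}]$, so that $\xi_0=\psi_i$. Let $M$ be the largest power of two not exceeding $1/(n\rho^2)$. Then $M\le n$.

For $0\le m<m'\le M$, set $\zeta=\xi_m-\xi_{m'}$ and $s=(t_i-(m'+1)/n)_+\le t$. The variable $L_s$ is measurable for $\F_1\vee\Q_{t_i-m'/n}$. By conditional independence, $\zeta$ is centered given this $\sigma$-field, so $\E[\zeta L_s\mid\F_t]=0$. By Bayes' formula,
\[
\overline\E[\zeta\mid\F_t]=\overline\E[\zeta(1-L_s/L_t)\mid\F_t].
\]
Under $\overline\Pp$, the ratio $L_s/L_t$ is a stochastic exponential over $[s,t]$ with integrand bounded by $Cn\rho$. Since $t-s\le(m'+2)/n$ and $m'n\rho^2\le1$,
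\[
\overline\E[(1-L_s/L_t)^2\mid\Hh_0]\le e^{C(m'+2)n\rho^2}-1\le Cm'n\rho^2 .
\]
The two measures agree on $\Hh_0$, and $\|\zeta\|_2\le\|\xi_m\|_2$. Hence $\overline\E[\zeta\mid\F_t]$ has $L^2(\overline\Pp)$ norm at most $C\sqrt{m'n}\,\rho\|\xi_m\|_2$. Summing over $(m,m')=(0,1),(1,2),\dots,(M/2,M)$, we obtain
\[
\big\|\overline\E[\psi_i\mid\F_t]\big\|_{L^2(\overline\Pp)}\le\|\xi_M\|_2+C\sqrt n\,\rho\Big(\rho+\sum_{1\le2^j<M}2^{j/2}\|\xi_{2^j}\|_2\Big)\le C\sqrt n\,\rho^2H_n .
\]
The last step uses weak dependence and $2^{-1/2}\le\sqrt{nM}\rho\le1$. Multiplying by $n$ and using \eqref{innov} gives the second claim.
\end{proof}

Lemma \ref{couple} matches the returns only approximately. The next proposition removes this error. Let $\Lambda(\omega,x)$ be a $\G_1\otimes\text{Borel}$-measurable vector with
\[
|\Lambda(\omega,x)-\Lambda(\omega,x')|\le K'\sqrt n\|x-x'\|^\alpha .
\]
Let $\mathsf N$ be an independent standard normal vector, and set $\Lambda^\circ=\Lambda(\omega,X)+\mathsf N$.

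\begin{proposition}\label{invisible}
For a weakly dependent perturbation of size $\rho$, with $C$ depending also on $K'$,
\[
D\big((\Lambda^\circ,Y+\Delta\psi),(\Lambda^\circ,Y)\big)\le C\big(n^{3/2}H_n\rho^2+\sqrt{n\log n}\,\rho^\alpha\big).
\]
\end{proposition}

\begin{proof}
Let $U_1,U_2,\dots$ be uniform on $[-1,1]^N$, independent of each other and of everything else. Put $V_j=\sum_{i\ge j}2^{-i}U_i$ and $\xi_j(\psi)=(\Lambda^\circ,Y+\Delta\psi+V_j)$. The total variation distance between the laws of $(\ell+\mathsf N,y+V_j)$ and $(\ell'+\mathsf N,y'+V_j)$ is at most $|\ell-\ell'|+2^j|y-y'|_1$.

Consider first any perturbation of any size $\rho\le1$, and apply Lemma \ref{couple} with $\varepsilon=4^{-j}\rho^2/n$. In $\xi_j(\psi)$, replace $\Lambda(X)$ and $Y+\Delta\psi$ by $\Lambda(X')$ and the returns of $X'$. This costs at most $C\sqrt n\rho^\alpha+C2^jn\sqrt\varepsilon\le C\sqrt n\rho^\alpha$ in the distance $D$. Then replace $X'$ by $\overline X^\Psi$, using the last bound of the lemma. Doing the same for the zero perturbation, with the same $\rho$ and $\varepsilon$, gives
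\begin{equation}\label{scale}
D(\xi_j(\psi),\xi_j(0))\le C\big\{(n\rho^{2\alpha}+\rho^{2\alpha-1})(j+\log(n/\rho))\big\}^{1/2}+D(\overline X^\Psi,\overline X^0).
\end{equation}

Now $\xi_j(0)=\xi_{j+1}(\psi')$, where $\psi'$ consists of the partial sums of $2^{-j}U_j$ within each component. For $j\ge\log_2n$, this is a perturbation of size $n2^{-j}$. By \eqref{scale} and the first part of Lemma \ref{filter},
\[
D(\xi_j(0),\xi_{j+1}(0))\le Cn^2\sqrt j\,2^{-j(\alpha-1/2)}.
\]
So, for fixed $n$, the laws of $\xi_j(0)$ taken jointly with $\G_1$ form a Cauchy sequence in total variation. Since $V_j\to0$, testing against products of a $\G_1$-indicator and a bounded continuous function identifies the limit as the law of $(\Lambda^\circ,Y)$. With $j_n=\lceil c_0\log n\rceil$ and $c_0$ large in terms of $\alpha$, summation gives
\[
D(\xi_{j_n}(0),(\Lambda^\circ,Y))\le C/n.
\]

Let $\psi$ now be the given perturbation. It is independent of $(\Lambda^\circ,Y,V_{j_n})$ and $\G_1$ given $\G$. Adding $\Delta\psi$ is therefore a Markov kernel, which does not increase $D$. Hence $D(\xi_{j_n}(\psi),(\Lambda^\circ,Y+\Delta\psi))\le C/n$ as well. We conclude by \eqref{scale} at $j=j_n$ and the second part of Lemma \ref{filter}, noting that $\rho\ge1/n$ implies $\rho^{2\alpha-1}\le n\rho^{2\alpha}$.
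\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\theta^\circ=\theta_0+\rho_nU$. Given everything except $U$, the laws of $\theta^*$ and $\theta^\circ$ are at total variation distance at most $1\wedge(|\widehat\theta-\theta_0|_1/\rho_n)$. We may thus replace $\theta^*$ by $\theta^\circ$, at the cost of the first term in (a). Given $U$, the cleaned returns are then $Y+\Delta\psi$, where
\[
\psi_i=\phi(Q_i,\theta_0)-\phi(Q_i,\theta^\circ)+\rho_nU^T\bar a=-\rho_nU^T(a_i-\bar a)+O(\rho_n^2).
\]
By (Q), this is a weakly dependent perturbation of size $\rho=C\rho_n$, unless $\rho>n^{-1/2}$, in which case (a) is trivial. Proposition \ref{invisible} now shows that the bound in (a) holds for $D((\Lambda^\circ,Y^*),(\Lambda^\circ,Y))$. Taking $\Lambda=0$ proves (a).

For (b), let $E\in\G_1$ be an event on which $K_\Xi$ is bounded. Let $f$ be a Lipschitz function of finitely many values of the path, with $|f|\le1$. The variables $\mathbf 1_Ef(X)$ span a dense subspace of $L^1(\G_1\vee\sigma(X))$. So it suffices to show, for bounded Lipschitz $g$, that
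\begin{equation}\label{test}
\E\big[\mathbf 1_Ef(X)\,g\big(R_n(y)(\widetilde\Xi_n(y)-\Xi)\big)\big]
\end{equation}
has the same limit for $y=Y^*$ as for $y=Y$.

Take $\Lambda=M(f,\sqrt n\,\mathbf 1_E\Xi)$ for a constant $M$. In \eqref{test}, replace $f(X)$ by $f(X)+\mathsf N_1/M$, clipped to $[-1,1]$, and replace $\Xi$ by $\Xi+\mathsf N_2/(M\sqrt n)$. The integrand becomes a bounded function of $(\omega,\Lambda^\circ,y)$, so the difference between the two expectations tends to zero for each $M$. The replacement changes \eqref{test} by at most
\[
C\,\E\big[1\wedge\{(1+|R_n(y)|/\sqrt n)|\mathsf N|/M\}\big].
\]
By (a), $R_n(Y^*)/\sqrt n$ is tight, as is $R_n(Y)/\sqrt n$. Letting $n\to\infty$ and then $M\to\infty$ proves (b). If $\Xi$ is $\G_1$-measurable, it does not need to be replaced, and we take $\Lambda=Mf$.
\end{proof}

\subsection{Proof of Corollary \ref{dither}}

Apply Theorem \ref{main} to the price $X+\eta B$, with $A=X$, $\F_t=\G\vee\sigma(B_s,s\le t)$ and observations $Z_i+\eta B_{t_i}$. The only nonzero coefficient is constant, so (X) holds for every $\alpha$. Since $B$ is independent of $\G$ and $Q$, assumption (Q) holds too. \qed

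\subsection{Proof of Theorem \ref{neg}}

Write $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$. By Assouad (1983), a doubling metric space whose metric is raised to a power $\alpha\in(0,1)$ embeds in a Euclidean space by a bi-Lipschitz map. Applied to the circle, this gives a $1$-periodic map $F:\R\to[-1,1]^q$ with
\begin{equation}\label{snow}
C^{-1}\langle x-y\rangle^\alpha\le|F(x)-F(y)|\le C\langle x-y\rangle^\alpha.
\end{equation}
Choose disjoint intervals $T_1,\dots,T_q$ in $(1/2,1)$ and nonzero smooth functions $g_k$ with values in $[0,1]$ and support in $T_k$. Let $X_0$ be standard normal, write $\Sigma=X_{1/2}-X_0$, and define $X=X^a$ by
\[
dX_t=\sqrt{c_t}\,dB_t,\qquad c_t=2+\sum_kF_k(a+\Sigma)g_k(t).
\]
This family has the stated regularity. Put $\check\Sigma=\sum_{i\le n/2}\check Y_i$.

\emph{Step 1. It is impossible that $\langle\check\Sigma-\Sigma\rangle=o_\Pp(1/n)$ for all $a$ and $\theta_0$.} Suppose otherwise, and draw $a$ uniformly on $[0,1]$. Then $a+\Sigma$ modulo $1$ is independent of $(X_0,B,I)$. Given this variable and $I$, the first observation $Z_0$ and the observed returns are independent Gaussian variables. Their means are $\theta_0I_0$ and $\theta_0\Delta_iI$, and their variances are at least $1/n$ and do not depend on $\theta_0$. So the laws of the data under $\theta$ and $\theta+\epsilon/n$ are at total variation distance at most $C\epsilon$.

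The event $E=\{I_0=-1,I_{n/2}=1\}$ has probability $1/4$, and on it $Z_{n/2}-Z_0=\Sigma+2\theta_0$. Let $p_n(\theta)$ be the probability, under $\theta$, of
\[
E\cap\{\langle Z_{n/2}-Z_0-\check\Sigma-2\theta\rangle<\epsilon/n\}.
\]
By assumption and dominated convergence, $p_n(\theta)\to1/4$. The events for $\theta$ and $\theta+\epsilon/n$ are disjoint, so $p_n(\theta)+p_n(\theta+\epsilon/n)\le1/4+C\epsilon$. Integrating over $\theta\in[0,1]$ and letting $n\to\infty$ gives $1/2\le1/4+C\epsilon$, which is false for small $\epsilon$.

\emph{Step 2. Proof of} (a). Each coordinate of $F(a+\Sigma)$ is an admissible target, and the statistic $F(a+\sum_{i\le n/2}Y_i)$ estimates it without error. If the conclusion of Theorem \ref{main}(b) held for all $a$ and $\theta_0$, we would have $F(a+\check\Sigma)-F(a+\Sigma)=o_\Pp(n^{-1/2})$. By \eqref{snow} and $\alpha\le1/2$, this contradicts Step 1.

\emph{Step 3. Proof of} (b). For any continuous It\^o semimartingale, set $V_k=\int_{T_k}(c_t-2)dt/\int g_k$. Let $\widehat V_k(y)$ be the statistic obtained by replacing $\int_{T_k}c_tdt$ with the realized volatility of $y$ over $T_k$. Then $\widehat V(Y)-V=O_\Pp(n^{-1/2})$. For $X^a$ we have $V=F(a+\Sigma)$.

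Let $r_n=n^{-1/2}\log n$. For $a\in[0,1]$ and any sequence $r'_n\to0$, define
\[
d_n(y)=\Big|\widehat V(y)-F\Big(a+\sum_{i\le n/2}y_i\Big)\Big|,\qquad S_n(y)=\mathbf 1_{\{r_n<d_n(y)\le r_n'\}}.
\]
In every model, $d_n(Y)=|V-F(a+\Sigma)|+O_\Pp(n^{-1/2})$. Considering separately the events where this limit is zero and where it is positive, we get $\Pp(S_n(Y)=1)\to0$. So realized volatility plus $S_n$ has the first property in (b), as does realized volatility over any interval.

Suppose that all these estimators have error $O_\Pp(n^{-1/2})$ when computed from $\check Y$, for all $a$ and $\theta_0$. Fix $a$ and $\theta_0$. Then $\widehat V(\check Y)-V=O_\Pp(n^{-1/2})$. Since $\check\Sigma\to^\Pp\Sigma$, it follows that $d_n(\check Y)\to^\Pp0$. Choose $r_n'\to0$ with $\Pp(d_n(\check Y)>r_n')\to0$. Realized volatility is consistent both with and without $S_n$, so $S_n(\check Y)\to^\Pp0$. Hence $d_n(\check Y)\le r_n$ with probability tending to one, and $F(a+\check\Sigma)-F(a+\Sigma)=O_\Pp(r_n)$. By \eqref{snow}, $\langle\check\Sigma-\Sigma\rangle=O_\Pp(r_n^{1/\alpha})=o_\Pp(1/n)$, which contradicts Step 1. \qed

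\subsection{Proof of Theorem \ref{five}}

We write the proof of (i)--(iv) in dimension one; the matrix version of (iii) differs only in notation. By localization (Jacod and Protter, 2012, Section 4.4.1), we may assume that the coefficients and the derivatives of $\phi$ are bounded, and that the bounds on the durations in (i) hold throughout. In (ii)--(iv) we may also assume $\E|c_t-c_s|^2\le C|t-s|$, and the same for $\sigma$ in (ii). Finally, we may assume that $h=\widehat\theta-\theta_0$ satisfies $|h|\le\epsilon$, for a deterministic $\epsilon=o(n^{-3/4})$ with $n\epsilon\to\infty$.

Let $y_i=\Delta_iX^c$. The cleaning error in the $i$-th return is $\chi_i=-h^T\Delta_ia+O(\epsilon^2)$. Martingale arguments refer to the filtration in which $Q$ is known at time $0$. In (i)--(iv) we compare $\widehat\Xi$ with the untruncated estimator computed from $y$. The special case $h=0$ then gives the same comparison for $\widetilde\Xi$.

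\emph{Jumps.} In (i)--(iii), let $w=n^{-\varpi}$ and write the truncated cleaned return as $y_i+\chi_i+e_i$. The Burkholder--Davis--Gundy inequality gives $\max_i|y_i+\chi_i|=o_\Pp(w)$. If $|y_i+\chi_i|\le w_i/2$, then $e_i=\Delta_iJ$ when $|\Delta_iJ|\le w_i/2$, and $|e_i|\le Cw$ otherwise. So, with probability tending to one, $|e_i|\le C(|\Delta_iJ|\wedge w)$ for all $i$. For $r>0$ and $q\ge1$, subadditivity and dominated convergence give
\begin{equation}\label{jumps}
\sum_i|e_i|^q\le Cw^{q-r}\sum_s(|\Delta X_s|\wedge w)^r=o_\Pp(w^{q-r}).
\end{equation}
For $r=0$ the same order holds: the finitely many jumps are eventually all truncated, and then $e_i=-(y_i+\chi_i)$ at those indices. In (i) and (ii), dropping the $e_i$ therefore costs $O_\Pp(w\sum|e_i|)=o_\Pp(w^{2-r})=o_\Pp(n^{-1/2})$.

\emph{Case} (i). Since $\sum\Delta_ia\,y_i=O_\Pp(1)$, we have $\sum\{(y_i+\chi_i)^2-y_i^2\}=O_\Pp(\epsilon+n\epsilon^2)=o_\Pp(n^{-1/2})$.

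\emph{Case} (ii). Let $\zeta_i=|y_i+\chi_i|-|y_i|$, so that $|\zeta_i|\le C\epsilon$. Up to $O(n\epsilon^2)$, we must bound $\sum_i\zeta_i|y_j|$ for $j=i-1$ and for $j=i+1$. For fixed $i$, let $z_i$ and $z_j$ be the increments of $W$ multiplied by $\sigma_{(t_i-2/n)_+}$. Then $\|y_i-z_i\|_2+\|y_j-z_j\|_2\le C/n$, so replacing $|y_j|$ by $|z_j|$ costs $O_\Pp(\epsilon)$.

For $C$ large, we have $\zeta_i=\mathrm{sgn}(z_i)\chi_i$ outside the event $E_i=\{|z_i|\le C\epsilon\}\cup\{|y_i-z_i|>\epsilon\}$. Conditionally on the past, $z_i$ and $z_j$ are independent centered Gaussians with the same variance. Using this for the first set, and the H\"older and Chebyshev inequalities for the second, we get
\[
\E[\mathbf 1_{E_i}|z_j|]\le C\epsilon+C(n\epsilon)^{-3/2}n^{-1/2}.
\]
The events $E_i$ thus contribute $O_\Pp(n\epsilon^2+(n\epsilon)^{-1/2}n^{-1/2})=o_\Pp(n^{-1/2})$. What remains is $-h^T\sum_i\Delta_ia\,\mathrm{sgn}(z_i)|z_j|+O_\Pp(\sqrt n\epsilon^2)$. This sum splits into three martingales according to $i$ modulo $3$, each of variance $O(1)$. Its contribution is $O_\Pp(\epsilon)$.

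\emph{Case} (iii). Let $c_i'$, $c_i''$ and $\widehat c_i$ be the spot estimators computed from $y$, $y+\chi$ and $y+\chi+e$. Standard moment estimates give $\|c_i'-c_{t_i}\|_2\le Ck^{-1/2}$ and $\max_i(c_i'+c_i'')=O_\Pp(1)$. Put $m_i=\frac nk\sum_{j=1}^k\Delta_{i+j}a\,y_{i+j}$, so that $\|m_i\|_2\le C\sqrt{n/k}$. On the event $\max_i|y_i|\le1$,
\begin{equation}\label{spot}
c_i''-c_i'=-2h^Tm_i+O(n\epsilon^2),\qquad|c_i''-c_i'|\le d_i:=C(\epsilon|m_i|+n\epsilon^2).
\end{equation}
Since $k=O(\sqrt n)$, we have $\|d_i\|_2=o(n^{-1/4}k^{-1/2})$. Uniformly in $i$,
\[
g_k(c_i'')-g_k(c_i')=g'(c_{t_i})(c_i''-c_i')+O_\Pp(1)\,d_i\big(|c_i'-c_{t_i}|+d_i+1/k\big).
\]
The remainders have average $o_\Pp(n^{-1/4}/k)=o_\Pp(n^{-1/2})$. Exchanging the sums shows that $\frac1n\sum g'(c_{t_i})m_i$ is the integral of a bounded predictable process against $X^c$. The leading terms therefore have average $O_\Pp(\epsilon+n\epsilon^2)$.

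For the jumps, the growth condition gives $|g_k(\widehat c_i)-g_k(c_i'')|\le O_\Pp(1)(|\widehat c_i-c_i''|+|\widehat c_i-c_i''|^p)$. By Jensen's inequality and \eqref{jumps},
\[
\frac1n\sum_i|\widehat c_i-c_i''|^q=O_\Pp\Big(n^{q-1}w^q\sum_i|e_i|^q\Big)=o_\Pp(n^{q-1}w^{2q-r}).
\]
The condition on $\varpi$ makes this $o_\Pp(n^{-1/2})$ for $q=1$ and for $q=p$.

\emph{Case} (iv). Here \eqref{spot} holds with $\|d_i\|_2=o(n^{-1/2})$, and $\|c'_{i+k}-c_i'\|_2\le Cn^{-1/4}$. By the Cauchy--Schwarz inequality, the first part of the estimator changes by $(n/k)\,o_\Pp(n^{-3/4})=o_\Pp(n^{-1/4})$. The second part changes by at most $C(n/k)^2\epsilon\sum(|y_i|^3+\epsilon^3)=O_\Pp(\sqrt n\epsilon)=o_\Pp(n^{-1/4})$.

\emph{Case} (v). There are at most $N$ overlapping pairs. The products of two cleaning errors, and the $O(\epsilon^2)$ part of each error, therefore contribute $O_\Pp(n\epsilon^2)$. By symmetry it remains to bound
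\[
h^T\sum_i\Delta_ia^{(1)}\big(X^{(2)}_{s_i^+}-X^{(2)}_{s_i^-}\big),
\]
where $[s_i^-,s_i^+]$ is the union of the intervals of the second asset that overlap the $i$-th interval of the first. Both endpoints are nondecreasing in $i$. Center $a^{(1)}$ and sum by parts. Apart from $O_\Pp(1)$ boundary terms, the weight of $a_i^{(1)}$ is a difference of increments of $X^{(2)}$ taken from two families of disjoint intervals. The paths are $2/5$-H\"older, so the squared weights sum to $O_\Pp(N^{1/5})$. Conditionally on the price and the times, the sum thus has variance $O_\Pp(n^{1/5})$. Its contribution is $O_\Pp(\epsilon n^{1/10})=o_\Pp(n^{-1/2})$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
A\"it-Sahalia, Y., Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. \emph{Ann. Statist.} 37.

Andersen, T.G., Archakov, I., Cebiroglu, G., Hautsch, N. (2022). Local mispricing and microstructural noise: A parametric perspective. \emph{J. Econometrics} 230.

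Assouad, P. (1983). Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France} 111.

Chaker, S. (2017). On high frequency estimation of the frictionless price: The use of observed liquidity variables. \emph{J. Econometrics} 201.

Clinet, S., Potiron, Y. (2019). Testing if the market microstructure noise is fully explained by the informational content of some variables from the limit order book. \emph{J. Econometrics} 209.

Clinet, S., Potiron, Y. (2021). Estimation for high-frequency data under parametric market microstructure noise. \emph{Ann. Inst. Statist. Math.} 73. arXiv:1712.01479.

Da, R., Xiu, D. (2021). When moving-average models meet high-frequency data: Uniform inference on volatility. \emph{Econometrica} 89.

Debussche, A., Romito, M. (2014). Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158.

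Fournier, N., Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16.

Hayashi, T., Yoshida, N. (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11.

Jacod, J., Protter, P. (2012). \emph{Discretization of Processes}. Springer.

Jacod, J., Rosenbaum, M. (2013). Quarticity and other functionals of volatility: Efficient estimation. \emph{Ann. Statist.} 41.

Jacod, J., Todorov, V. (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. \emph{Ann. Statist.} 42.

Karandikar, R.L. (1995). On pathwise stochastic integration. \emph{Stochastic Process. Appl.} 57.

Kulik, A., Scheutzow, M. (2020). Well-posedness, stability and sensitivities for stochastic delay equations: A generalized coupling approach. \emph{Ann. Probab.} 48. arXiv:1808.06050.

Le Cam, L., Yang, G.L. (2000). \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer.

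Lee, S.S., Mykland, P.A. (2008). Jumps in financial markets: A new nonparametric test and jump dynamics. \emph{Rev. Financ. Stud.} 21.

Li, Y., Xie, S., Zheng, X. (2016). Efficient estimation of integrated volatility incorporating trading information. \emph{J. Econometrics} 195.

Liptser, R.S., Shiryaev, A.N. (2001). \emph{Statistics of Random Processes I}, 2nd ed. Springer.

Rei\ss, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} 39.

Roll, R. (1984). A simple implicit measure of the effective bid-ask spread in an efficient market. \emph{J. Finance} 39.

Vetter, M. (2010). Limit theorems for bipower variation of semimartingales. \emph{Stochastic Process. Appl.} 120.

Vetter, M. (2015). Estimation of integrated volatility of volatility with applications to goodness-of-fit testing. \emph{Bernoulli} 21.
\par}

\end{document}
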